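\documentclass{article}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\pf}{\noindent{\sl Proof.\/} }
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ot}{\mathbf{o}}
\newcommand{\ooo}{\omega^{\omega^\omega}}
\newcommand{\lex}{<_\ell}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title{Algebraic Ordinals without Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ordinal is \textbf{algebraic} when it is the order type of the leaves
of a tree defined by finitely many fixed point equations. Bloom and \'Esik
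showed that these are the ordinals below $\ooo$. We give a short proof of
their theorem, in which the upper bound comes from the pigeonhole principle.
\end{abstract}

\section{Introduction}

A system of fixed point equations unfolds into a tree, and the leaves of the
tree, read from left to right, form a linear order. For instance, if $g$ is
a binary symbol and $a$ is a constant, the equation
\begin{eqnarray*}
F &=& g(a,F)
\end{eqnarray*}
unfolds into $g(a,g(a,\ldots))$, whose leaves have order type $\omega$.
The unknowns may also take arguments. In the system
\begin{eqnarray*}
F &=& G_1(a)\\
G_1(x) &=& g(x,G_1(G_0(x)))\\
G_0(x) &=& g(x,G_0(x)),
\end{eqnarray*}
taken from \cite{BEord}, the leaves of the first component have order type
$1+\omega+\omega^2+\ldots=\omega^\omega$. The ordinals that arise in this
manner are called algebraic.

The representation of linear orders by leaves of trees is due to Courcelle
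\cite{Courcelle78}. Bloom and \'Esik showed in \cite{BEbergen} that all
ordinals below $\ooo$ are algebraic, and in \cite{BEord} that there are no
others. For the upper bound, they translate the equations into a context-free
grammar, show that each recursive nonterminal recurs only along powers of one
primitive word, estimate the order type of a union of languages, and argue
by induction on the height of a nonterminal.

The bound was later extended to scattered algebraic orders \cite{BElin}, and
to context-free orders by \'Esik and Iv\'an \cite{EI} and Carayol and \'Esik
\cite{CE}. These proofs also rest on the structure of grammars, together with
estimates of Hausdorff ranks. Braud and Carayol \cite{BC} determined the
ordinals on every level of the pushdown hierarchy. This yields the theorem
once the algebraic trees have been located in that hierarchy.

Our argument works directly with the least solution of the equations.
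Suppose that the leaves of the tree are well-ordered, with order type greater
than $\rho=\omega^{\omega^n}$. The leaves before position $\rho$ fill finitely
many subtrees. Since $\rho$ is not a finite sum of smaller ordinals, one of
these subtrees has order type exactly $\rho$. This subtree is built from
the alphabet and the components of the solution by finitely many
substitutions. Since $\rho$ is not bounded by a product of two smaller
ordinals, it is already the order type of a component, after the leaves
labeled by certain variables are discarded. There are only finitely many
components and sets of variables, and hence only finitely many such $n$.

The plan of showing that a finite presentation accommodates only finitely
many of the ordinals $\omega^{\omega^n}$ is borrowed from Delhomm\'e
\cite{Delhomme}, who used it for tree automatic ordinals; see also
\cite{Huschenbett}. Cutting an interval into finitely many pieces along the
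paths to its endpoints is also a known device \cite[Lemma 3.2]{CE}. What we add
is the observation that subtrees and substitution suffice to carry out
Delhomm\'e's plan for algebraic trees. No result on automata, grammars or
ranks is used.

Section~\ref{sec-basics} fixes the definitions, which are those of
\cite{BEord}. Section~\ref{sec-lower} constructs the ordinals below $\ooo$,
and Section~\ref{sec-upper} proves the upper bound.
Section~\ref{sec-conclusion} comments on the scope of the argument.

\section{Linear orders, trees, and equations}
\label{sec-basics}

\subsection{Linear orders}

We write $\ot(L)$ for the order type of a linear order $L$. Thus, when
$\alpha$ is an ordinal, $\ot(L)=\alpha$ includes the assertion that $L$ is
well-ordered. In that case, every subset of $L$ is well-ordered, of order type
at most $\alpha$.

The product $\beta\times\gamma$ is the order type of $\gamma$ consecutive
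copies of $\beta$. So a sum indexed by $\gamma$, all of whose summands are at
most $\beta$, is at most $\beta\times\gamma$. See \cite{Rosenstein} for
ordinal arithmetic.

For $n\geq 0$, put
\begin{eqnarray*}
\rho_n &=& \omega^{\omega^n}.
\end{eqnarray*}
Then $\rho_0=\omega$, $\rho_{n+1}=\sup_{k<\omega}\rho_n^k$ and
$\sup_n\rho_n=\ooo$. The first two equalities show that
\textit{the ordinals below $\rho_n$ are closed under finite sums and
products.}

\subsection{Trees}

Let $[k]=\{0,\ldots,k-1\}$. Let $\Sigma$ be a finite ranked alphabet, with
$\Sigma_k$ its set of symbols of rank $k$. Let $V=\{x_0,x_1,\ldots\}$ be a set
of variables, and $V_k=\{x_j : j\in[k]\}$.

A \textbf{tree} is a partial function $T:\N^*\to\Sigma\cup V$ such that,
whenever $T(uj)$ is defined for a word $u$ and a letter $j$, we have
$T(u)\in\Sigma_k$ for some $k>j$. The words in its domain are its
\textbf{vertices}. The tree with no vertices is $\bot$. The \textbf{subtree}
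at a vertex $u$ is the tree $v\mapsto T(uv)$.

A \textbf{leaf} is a vertex labeled in $\Sigma_0\cup V$, and the
\textbf{frontier} $\Fr(T)$ is the set of leaves. No leaf is a proper prefix
of another, so the lexicographic order on leaves is given by
\begin{eqnarray*}
v\lex u &\iff& v=wiv' \text{ and } u=wju'
\text{ for some words } w,v',u' \text{ and some } i<j.
\end{eqnarray*}
Sets of leaves always carry this order. We abbreviate $\ot(\Fr(T))$ to
$\ot(T)$.

If the variables of a tree $R$ lie in $V_k$, then $R(S_0,\ldots,S_{k-1})$ is
the result of replacing every leaf labeled $x_j$ by the tree $S_j$, for all
$j\in[k]$ at once. This \textbf{substitution} is associative. When trees are
ordered by inclusion of partial functions, it is also continuous: it preserves
unions of increasing sequences in each argument
\cite{CourcelleFund,Guessarian}.

\subsection{Algebraic trees and ordinals}

Let $\F=\{F_1,\ldots,F_m\}$ be a set of function variables, $F_i$ having rank
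$n_i$. By a \textbf{term} we mean a finite term over $\Sigma\cup\F$ with
variables in $V$. A \textbf{system} is a list of equations
\begin{eqnarray}
\label{eq-system}
F_i(x_0,\ldots,x_{n_i-1}) &=& t_i,\qquad i=1,\ldots,m,
\end{eqnarray}
where $t_i$ is a term with variables in $V_{n_i}$.

Let $\bR=(R_1,\ldots,R_m)$, where $R_i$ is a tree with variables in $V_{n_i}$.
Each term $t$ determines a tree $t[\bR]$ by the rules
\begin{eqnarray*}
x_j[\bR] &=& x_j\\
\sigma(s_0,\ldots,s_{k-1})[\bR] &=& \sigma(s_0[\bR],\ldots,s_{k-1}[\bR]),
\qquad \sigma\in\Sigma_k\\
F_i(s_0,\ldots,s_{n_i-1})[\bR] &=& R_i(s_0[\bR],\ldots,s_{n_i-1}[\bR]).
\end{eqnarray*}
This tree depends continuously on $\bR$. Hence the map
$\Phi(\bR)=(t_1[\bR],\ldots,t_m[\bR])$ has the least fixed point
\[
\bT\;=\;(T_1,\ldots,T_m)\;=\;\sup_r\Phi^r(\bot,\ldots,\bot),
\]
the \textbf{least solution} of the system. The \textbf{value} of a term $t$ is
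the tree $|t|=t[\bT]$. In particular, $T_i$ is the value of
$F_i(x_0,\ldots,x_{n_i-1})$.

\begin{definition}
An ordinal is \textbf{algebraic} if it equals $\ot(T_i)$, where $T_i$ is a
component of the least solution of some system and $n_i=0$.
\end{definition}

Our upper bound will apply to components of any rank. It uses one standard
property of least solutions, cf.\ \cite{CourcelleFund,Guessarian}, which we
prove for completeness.

\begin{lemma}
\label{lem-subtree}
Every subtree of the value of a term is the value of a term.
\end{lemma}

\pf It suffices to show that if $|t|\neq\bot$, then $|t|=|s|$ for a term $s$
that does not begin with a function variable. The subtrees at the children of
the root are then values of immediate subterms of $s$, and the lemma follows
by induction on the depth of a vertex.

Let $t'=t[(t_1,\ldots,t_m)]$ be the term obtained by replacing all function
variables by their right sides, according to the three rules above. By
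induction on $t$ and associativity of substitution, $t'[\bR]=t[\Phi(\bR)]$.
So the term $t^{(r)}$ obtained after $r$ such steps satisfies
\begin{eqnarray*}
t^{(r)}[\bR] &=& t[\Phi^r(\bR)].
\end{eqnarray*}
Taking $\bR=\bT$ gives $|t^{(r)}|=|t|$. Taking $\bR=(\bot,\ldots,\bot)$ and
using continuity gives $\sup_r t^{(r)}[(\bot,\ldots,\bot)]=|t|\neq\bot$. Thus
some $t^{(r)}[(\bot,\ldots,\bot)]$ is nonempty, and this $t^{(r)}$ cannot
begin with a function variable. \eop

\section{Constructing algebraic ordinals}
\label{sec-lower}

The result of this section is from \cite{BEbergen,BEord}. The construction
iterates the example of Bloom and \'Esik recalled in the Introduction.

\begin{proposition}
\label{prop-lower}
If $\alpha<\ooo$, then $\alpha$ is algebraic.
\end{proposition}

\pf Writing $x$ for $x_0$, consider the equations
\begin{eqnarray*}
G_0(x) &=& g(x,G_0(x))\\
G_{n+1}(x) &=& g(x,G_{n+1}(G_n(x))),\qquad n\geq 0.
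\end{eqnarray*}
Let $U_n$ be the component for $G_n$ in the least solution of the first $n+1$
equations. We claim that, for every tree $S$ and ordinal $\beta$,
\begin{eqnarray}
\label{eq-mult}
\ot(S)=\beta &\Longrightarrow& \ot(U_n(S))=\beta\times\rho_n.
\end{eqnarray}
In each tree $U_n(S)$, all the vertices $1^k$, $k\geq 0$, are labeled $g$.
In $U_0(S)$, the subtree at $1^k0$ is $S$, so the order type is
$\beta\times\omega$. In $U_{n+1}(S)$, the subtree at $1^k0$ results from
applying $U_n$ to $S$ exactly $k$ times. By induction on $n$, the order type is
$\sum_{k<\omega}\beta\times\rho_n^k=\beta\times\rho_{n+1}$, as claimed.

The equation $F=F$ defines the ordinal $0$. If $0<\alpha<\ooo$, write $\alpha$
and its exponents in Cantor normal form. This expresses $\alpha$ as a finite
nonempty sum of ordinals of the form
\begin{eqnarray*}
\omega^{\omega^{e_1}+\ldots+\omega^{e_r}} &=&
\rho_{e_1}\times\ldots\times\rho_{e_r},\qquad r\geq 0.
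\end{eqnarray*}
By (\ref{eq-mult}), such a summand is the order type of the value of
$G_{e_r}(\ldots G_{e_1}(a)\ldots)$. Joining these terms in order by means of
$g$, we get a term $t$ with $\ot(|t|)=\alpha$. The equation $F=t$, together with
finitely many of the equations above, defines $\alpha$. \eop

\section{A bound on algebraic ordinals}
\label{sec-upper}

Fix a system (\ref{eq-system}) with least solution $(T_1,\ldots,T_m)$.
We prove two lemmas, one using sums and the other products.

\begin{lemma}
\label{lem-sum}
If a tree $T$ has a well-ordered frontier and $\ot(T)>\rho_n$, then $T$ has a
subtree $S$ with $\ot(S)=\rho_n$.
\end{lemma}

\pf Let $u$ be the leaf whose set of predecessors has order type $\rho_n$.
There are finitely many vertices $wi$ such that $wj$ is a prefix of $u$ for
some $j>i$. By the definition of $\lex$, the predecessors of $u$ are exactly
the leaves having one of these vertices as a prefix, and distinct vertices
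contribute disjoint intervals. So
\begin{eqnarray*}
\rho_n &=& \ot(S_1)+\ldots+\ot(S_r),
\end{eqnarray*}
where $S_1,\ldots,S_r$ are the subtrees at these vertices, from left to right.
Each summand is at most $\rho_n$, and they cannot all be smaller. \eop

For a tree $R$ with variables in $V_k$ and a set $J\subseteq[k]$, let
\begin{eqnarray*}
\Fr_J(R) &=& \{u : R(u)\in\Sigma_0, \text{ or } R(u)=x_j
\text{ for some } j\in J\}.
\end{eqnarray*}

\begin{lemma}
\label{lem-product}
If $\ot(|t|)=\rho_n$ for some term $t$, then $\ot(\Fr_J(T_i))=\rho_n$ for some
$i$ and some $J\subseteq[n_i]$.
\end{lemma}

\pf Choose such a term $t$ of least size. It is not a variable, so
$t=f(s_0,\ldots,s_{k-1})$ with $f\in\Sigma\cup\F$ and $k\geq0$. Then
\begin{eqnarray*}
|t| &=& R(|s_0|,\ldots,|s_{k-1}|),
\end{eqnarray*}
where $R=T_i$ if $f=F_i$, and $R$ is the finite tree $f(x_0,\ldots,x_{k-1})$
if $f\in\Sigma$.

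Let $J$ be the set of those $j\in[k]$ for which $|s_j|$ has a leaf. The
frontier of $|t|$ is an ordered sum of nonempty blocks, one for each
$u\in\Fr_J(R)$. The block is $\{u\}$ if $R(u)\in\Sigma_0$, and is
$\{uv : v\in\Fr(|s_j|)\}$ if $R(u)=x_j$.

Each block is a subset of $\Fr(|t|)$, so its order type is an ordinal at most
$\rho_n$. This ordinal is $1$ or one of the $\ot(|s_j|)$, so by the minimality
of $t$ it is not $\rho_n$. The blocks have only finitely many order types, and
the largest of them is therefore some $\beta<\rho_n$.

Picking the least point of each block embeds $\Fr_J(R)$ in $\Fr(|t|)$. Hence
$\gamma=\ot(\Fr_J(R))$ is an ordinal, and
\[
\gamma\;\leq\;\rho_n\;\leq\;\beta\times\gamma.
\]
Since the ordinals below $\rho_n$ are closed under product, $\gamma=\rho_n$.
In particular $R$ is infinite, so $R$ is one of the $T_i$. \eop

Note that the components $T_i$ were not assumed to have well-ordered
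frontiers. The following example shows the role of the set $J$.

\begin{example}
Consider the system
\[
F=H(a,Z),\qquad Z=Z,\qquad H(x_0,x_1)=g(x_0,g(H(x_0,x_1),x_1)).
\]
The component $R$ for $H$ has order type $\omega+\omega^*$, where $\omega^*$
is the reverse of $\omega$. The descending part consists of the leaves labeled
$x_1$, and these vanish when $|Z|=\bot$ is substituted for $x_1$. Thus
$\ot(|F|)=\ot(\Fr_{\{0\}}(R))=\omega$.
\end{example}

\begin{theorem}[Bloom and \'Esik \cite{BEord}]
\label{thm-main}
The set of algebraic ordinals is $\{\alpha:\alpha<\ooo\}$.
\end{theorem}

\pf One inclusion is Proposition~\ref{prop-lower}. For the other, let $T$ be a
component of the least solution of (\ref{eq-system}) such that $\alpha=\ot(T)$
is an ordinal. Suppose $\rho_n<\alpha$. By Lemma~\ref{lem-sum}, some subtree of
$T$ has order type $\rho_n$. By Lemma~\ref{lem-subtree}, this subtree is the
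value of a term. By Lemma~\ref{lem-product}, $\rho_n$ is the order type of one
of the sets
\[
\Fr_J(T_i),\qquad 1\leq i\leq m,\quad J\subseteq[n_i].
\]
There are at most $N=2^{n_1}+\ldots+2^{n_m}$ such sets. So the $N+1$ distinct
ordinals $\rho_0,\ldots,\rho_N$ cannot all be less than $\alpha$, and
$\alpha\leq\rho_N<\ooo$. \eop

\section{Conclusion}
\label{sec-conclusion}

The equations enter the upper bound only through Lemma~\ref{lem-subtree},
which says that all subtrees of an algebraic tree are generated under
substitution by finitely many trees. How the function variables depend on one
another plays no role.

The corresponding bound for regular trees, which follows from
\cite{Heilbrunner}, needs only Lemma~\ref{lem-sum}. The proof of that lemma
applies equally to $\omega^n$ in place of $\rho_n$. A regular tree has finitely
many distinct subtrees, so its frontier, if well-ordered, has order type below
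$\omega^\omega$.

The results of \cite{BElin,BC,CE,EI} on orders that are not well-ordered,
on arbitrary context-free languages, and on higher levels of the pushdown
hierarchy go beyond Theorem~\ref{thm-main}. They are not reproved here.

\begin{thebibliography}{99}

\bibitem{BEbergen}
S.~L. Bloom and Z.~\'Esik.
Regular and algebraic words and ordinals.
In \textit{CALCO 2007}, LNCS 4624, Springer, 2007, 1--15.

\bibitem{BEord}
S.~L. Bloom and Z.~\'Esik.
Algebraic ordinals.
\textit{Fundamenta Informaticae}, 99 (2010), 383--407. arXiv:0907.0877.

\bibitem{BElin}
S.~L. Bloom and Z.~\'Esik.
Algebraic linear orderings.
\textit{Int. J. Foundations of Computer Science}, 22 (2011), 491--515.
arXiv:1002.1624.

\bibitem{BC}
L.~Braud and A.~Carayol.
Linear orders in the pushdown hierarchy.
In \textit{ICALP 2010}, LNCS 6199, Springer, 2010, 88--99.

\bibitem{CE}
A.~Carayol and Z.~\'Esik.
The FC-rank of a context-free language.
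arXiv:1202.6275, 2012.

\bibitem{Courcelle78}
B.~Courcelle.
Frontiers of infinite trees.
\textit{RAIRO Informatique Th\'eorique}, 12 (1978), 319--337.

\bibitem{CourcelleFund}
B.~Courcelle.
Fundamental properties of infinite trees.
\textit{Theoretical Computer Science}, 25 (1983), 95--169.

\bibitem{Delhomme}
C.~Delhomm\'e.
Automaticit\'e des ordinaux et des graphes homog\`enes.
\textit{C. R. Acad. Sci. Paris, Ser. I}, 339 (2004), 5--10.

\bibitem{EI}
Z.~\'Esik and S.~Iv\'an.
Hausdorff rank of scattered context-free linear orders.
In \textit{LATIN 2012}, Springer, 2012.
Preprint: Context-free ordinals, arXiv:1103.5421.

\bibitem{Guessarian}
I.~Guessarian.
\textit{Algebraic Semantics}.
LNCS 99, Springer, 1981.

\bibitem{Heilbrunner}
S.~Heilbrunner.
An algorithm for the solution of fixed-point equations for infinite words.
\textit{RAIRO Informatique Th\'eorique}, 14 (1980), 131--141.

\bibitem{Huschenbett}
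M.~Huschenbett.
The rank of tree-automatic linear orderings.
In \textit{STACS 2013}. arXiv:1204.3048.

\bibitem{Rosenstein}
J.~G. Rosenstein.
\textit{Linear Orderings}.
Academic Press, 1982.

\end{thebibliography}

\end{document}
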